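\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\pp}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\cuplength}{cuplength}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Spheres and Hamiltonian delay equations]
{Perturbed holomorphic spheres and periodic orbits of Hamiltonian delay equations}
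\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Delay equations, Arnold conjecture, holomorphic spheres}

\begin{abstract}
Albers, Frauenfelder and Schlenk proved that the cuplength bound and the Betti number
bound of the Arnold conjectures hold for the delay equations produced by their iterated
graph construction. We derive both bounds from one mod~$2$ count of perturbed
holomorphic spheres. The proof uses neither Floer homology nor Lagrangian boundary
value problems, and it allows arbitrary delay times.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\noindent{\bf Delay equations.}
In a delay equation, the velocity of a curve at a given time is prescribed in terms of
its positions at several times. We are interested in the number of $1$-periodic solutions
of such equations when they come from an action functional.

Throughout, $(M,\omega)$ is a closed symplectic manifold of dimension $2m>0$ with
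$[\omega]|_{\pi_2(M)}=0$, and $S^1=\RR/\ZZ$. We write $\cuplength(M)$ for the largest
number of classes of positive degree in $H^*(M;\ZZ_2)$ with non-zero product.

\head{The iterated graph construction.}
The following class of delay equations was introduced by Albers, Frauenfelder and
Schlenk~\cite{AFS19}. Starting from $(M_0,\omega_0)=(M,\omega)$, put
$(M_{n+1},\omega_{n+1})=(M_n\times M_n,\,\omega_n\oplus-\omega_n)$.
Let $\Delta^1_n$ be the diagonal of $M_n=M_{n-1}\times M_{n-1}$, and put
$\Delta^0_1=\Delta^1_1$ and $\Delta^0_{n+1}=\Delta^0_n\times\Delta^1_n$.
Let $\cP_0=W^{1,2}(S^1,M)$, and for $n\ge1$ let $\cP_n$ consist of the $W^{1,2}$-paths
$[0,1]\to M_n$ from $\Delta^0_n$ to~$\Delta^1_n$. Applying $n$ times the folding
\begin{equation}\label{e:fold}
v\mapsto(v\circ\alpha,\,v\circ\beta),\qquad \alpha(t)=\tfrac t2,\quad \beta(t)=1-\tfrac t2,
\end{equation}
gives a map $\Psi^n\colon\cP_0\to\cP_n$. Its \emph{variants} are obtained by
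reparametrizing $v$ before each folding by a diffeomorphism of the circle or the interval.
Given a smooth function $K\colon M_n\times[0,1]\to\RR$, a loop $x\in\cP_0$ solves the
\emph{delay equation induced by~$K$} if $w=\Psi^n(x)$ solves Hamilton's equation
$\dot w=X_{K_t}(w)$. Here $\omega_n(X_{K_t},\cdot)=dK_t$, and $\phi^1_K$ will denote the
time-one map.

\begin{theorem}[Albers--Frauenfelder--Schlenk]\label{t:main}
For $\Psi^n$ and each of its variants, and for every~$K$, the induced delay equation has
\begin{itemize}
\item[(i)] at least $\cuplength(M)+1$ contractible $1$-periodic solutions;
\item[(ii)] at least $\dim H_*(M;\ZZ_2)$ such solutions if $\phi_K^1(\Delta_n^0)$ is
transverse to~$\Delta_n^1$.
\end{itemize}
\end{theorem}

The purpose of this note is to give a simpler proof of this theorem.

\head{Spheres instead of strips.}
We undo the folding and work in $M$ itself. There the solutions are the critical points
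of a functional on contractible loops of the form
\begin{equation}\label{e:A}
\cA(x)=-\int_{\DD}\overline x^*\omega-\cH(x),\qquad
\cH(x)=\int_0^1K_t\bigl(x(\theta_1(t)),\dots,x(\theta_N(t))\bigr)\,dt,
\end{equation}
where $\overline x$ is a disk bounded by~$x$. Nothing else about the construction matters.

\begin{theorem}\label{t:gen}
Let $K\colon M^N\times[0,1]\to\RR$ be smooth and let
$\theta_1,\dots,\theta_N\colon[0,1]\to S^1$ be smooth immersions. Then $\cA$ has
\begin{itemize}
\item[(i)] at least $\cuplength(M)+1$ critical points;
\item[(ii)] at least $\dim H_*(M;\ZZ_2)$ critical points if its Hessian is injective at
every critical point.
\end{itemize}
\end{theorem}

To prove this we take a sphere with a long cylindrical neck, and impose the negative
gradient equation of $\cA$ on the neck and the Cauchy--Riemann equation on the two caps.
The delay only enters a bounded term of order zero. When this term is switched off, the
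only solutions are the constant maps. Hence the number of solutions passing through given
cycles in~$M$ equals, mod~$2$, the intersection number of the cycles.

Now let the neck become infinitely long. If $k$ suitable cycles are placed along the neck,
the action drops $k$ times, and (i) follows. If two cycles are placed at the poles, each
sphere splits into two planes that meet at a critical point. The intersection pairing
of~$M$ then factors through a vector space with one generator for each critical point,
and (ii) follows from Poincar\'e duality.

\head{Comparison with previous proofs.}
The proof in~\cite{AFS19} studies strips in $M_n$ with boundary on the cleanly intersecting
Lagrangians $\Delta_n^0$ and~$\Delta_n^1$. For~(ii) it quotes the construction and
invariance of Lagrangian Floer homology and Po\'zniak's computation of it~\cite{Po99}.
For~(i) it adapts the Morse--Bott moduli spaces and Morse cohomology operations of Albers
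and Hein~\cite{AH16}. In the later work~\cite{AFS20}, Albers, Frauenfelder and Schlenk
obtain the Betti number bound directly on~$M$ for delay Hamiltonians of product form, and
remark that their argument applies whenever the delay does not depend on the loop.
They construct a Floer homology by polyfold perturbations and then use continuation and
Floer's theorem~\cite{Fl89b}. That paper is the closest to this note. In particular, it
contains the observation that a bounded non-local term does not affect the bubbling analysis.

These arguments are brief because of the theories they quote, and it is these theories that
we remove. We need no chain complex, no continuation map and no Morse homology.
On the analytic side we need no boundary conditions, Morse--Bott asymptotics, exponential
decay, index formula or unique continuation. The Arnold conjectures without delay are not
assumed; they are the case $N=1$, $\theta_1(t)=t$. One gluing argument remains, and it is
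used only for~(ii). Apart from basic functional analysis and differential topology, we quote
the following four facts. The first three can be found in
\cite[Appendices A--C and Theorem~4.1.2]{MS12}, and the last is due to Thom~\cite{Th54}.
\begin{itemize}
\item[(F1)] For $1<q<\infty$ and compactly supported $\zeta\in W^{1,q}(\CC,\CC^m)$ we have
$\|d\zeta\|_{L^q}\le C_q\|\pp_s\zeta+i\pp_t\zeta\|_{L^q}$, and the corresponding interior
regularity holds. Linear Cauchy--Riemann operators $W^{1,p}\to L^p$, $p>2$, over $S^2$ are
Fredholm. The standard one on a trivial bundle is onto, with kernel the constants.
\item[(F2)] If $J$ is $\omega$-compatible, a $J$-holomorphic map $\CC\to M$ of class
$W^{1,p}_\loc$, $p>2$, with finite energy extends to a smooth $J$-holomorphic sphere.
\item[(F3)] The regular values of a smooth Fredholm map between separable Banach manifolds
form a residual set.
\item[(F4)] Every class in $H_j(M;\ZZ_2)$ is represented by a smooth map from a closed
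$j$-manifold to~$M$.
\end{itemize}

The individual ideas have well-known sources. Deforming an inhomogeneous Cauchy--Riemann
equation to the homogeneous one is Gromov's method~\cite{Gr85}. The argument for~(i) descends
from Floer~\cite{Fl89a} and Hofer~\cite{Ho88}; marked points on a long neck are used in
\cite{Sch98} and~\cite{AH16}. The planes in~(ii) are those of Piunikhin, Salamon and
Schwarz~\cite{PSS96}. That they give the Betti number bound without a Floer differential is
the approach of Filippenko and Wehrheim~\cite{FW22}. Our perturbations are cylinder functions
as in~\cite{KM07}, summed as in~\cite{Fl88}, and non-local perturbations are suggested as a
means to transversality in~\cite{AFS19b}. The rotation in Lemma~\ref{le:glue} is a form of the
gluing and anti-gluing of~\cite{HWZ21}. What we add is a way of combining these ideas in
which the delay causes no extra work and both bounds come from the same count.

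\medskip
Section~\ref{s:action} reduces Theorem~\ref{t:main} to Theorem~\ref{t:gen}. The spheres are
counted in Section~\ref{s:spheres} and stretched in Section~\ref{s:neck}.
Section~\ref{s:nondeg} contains the additional analysis needed for~(ii).
Both bounds are deduced in Section~\ref{s:proof}, and Section~\ref{s:impr} records two
by-products.

\section{The action functional with delay}\label{s:action}

Fix $p=3$ and an $\omega$-compatible almost complex structure~$J$. Tangent vectors are
measured with the metric $\omega(\cdot,J\cdot)$, and $\|\cdot\|$ is the $L^2$-norm on~$S^1$.
To define Sobolev norms we embed $M$ in a Euclidean space~$\EE$. Let $P(z)\colon\EE\to T_zM$
be the orthogonal projection, and let $\pr$ be the nearest point retraction of a
neighbourhood of $M$ onto~$M$.

Spheres of class $W^{1,p}$ can be approximated by smooth ones and so have zero area.
Hence $\cA(x)$ is well defined whenever $x$ bounds a $W^{1,p}$-disk, in particular for
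contractible $x\in\cP_0$. The $L^2$-gradient of $\cA$ is
\[
\nabla\cA(x)=J\dot x-V(x),\qquad
V(x)(\tau)=\sum_{(j,t):\;\theta_j(t)=\tau}
\frac{\nabla_jK_t\bigl(x(\theta_1(t)),\dots,x(\theta_N(t))\bigr)}{|\dot\theta_j(t)|},
\]
where $\nabla_j$ is the gradient in the $j$th variable. We say that a vector field on the
loop space has \emph{order zero} if it is the restriction of a smooth map
$C^0(S^1,\EE)\to L^\infty(S^1,\EE)$ that is bounded on bounded sets together with each of
its derivatives. The formula shows that $V$ has order zero, and that $dV(x)$ is bounded on
$L^q(S^1)$ for every~$q$.

Let $\Crit\cA$ be the set of contractible zeros of $\nabla\cA$. These loops are Lipschitz.
The Hessian $A_x\colon W^{1,2}(x^*TM)\to L^2(x^*TM)$ at $x\in\Crit\cA$ is the linearization
of~$\nabla\cA$. It is symmetric, and in a Lipschitz unitary frame it reads
\begin{equation}\label{e:hess}
A_x=i\pp_t+S,\qquad\text{with $S$ bounded on every $L^q(S^1,\CC^m)$.}
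\end{equation}
So $A_x$ is self-adjoint with compact resolvent, and it is invertible if it is injective.

\begin{lemma}\label{le:unfold}
Theorem~\ref{t:gen} implies Theorem~\ref{t:main}.
\end{lemma}

\begin{proof}
In the folding~\eqref{e:fold}, reparametrized or not, $\dot\alpha$ and $\dot\beta$ have
opposite signs, and so do the two summands of the new symplectic form. By induction,
with $N=2^n$,
\[
\Psi^n(x)=(x\circ\theta_1,\dots,x\circ\theta_N),\qquad
\omega_n=\textstyle\bigoplus_j\eps_j\,\omega,\qquad \eps_j=\eps\sign\dot\theta_j .
\]
Here $\eps=\pm1$ does not depend on~$j$, and the $\theta_j$ are diffeomorphisms onto arcs that
cover $S^1$ and have disjoint interiors. Define $\cA$ by~\eqref{e:A} with $\eps K$ in place
of~$K$. The $j$th component of $X_{K_t}$ is $X^j_{K_t}=-\eps_jJ\nabla_jK_t$. Hence for
$w=\Psi^n(x)$ and almost all~$t$,
\[
\nabla\cA(x)\bigl(\theta_j(t)\bigr)
=\dot\theta_j(t)^{-1}\,J\bigl(\dot w_j(t)-X^j_{K_t}(w(t))\bigr).
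\]
So $\Crit\cA$ is the set of contractible solutions of the delay equation.
Linearizing this identity, we see that for $\xi\in\ker A_x$ the vector field
$\zeta=(\xi\circ\theta_j)_j\in T_w\cP_n$ solves the linearized Hamilton equation. Thus
$\zeta(1)=d\phi^1_K\,\zeta(0)$ is tangent to both $\phi_K^1(\Delta^0_n)$ and~$\Delta^1_n$.
If these half-dimensional submanifolds are transverse, then $\zeta=0$ and so $\xi=0$.
\end{proof}

From now on $\cA$ is as in Theorem~\ref{t:gen}. We assume that \emph{$\Crit\cA$ is finite},
since otherwise there is nothing to prove.

\section{Perturbed holomorphic spheres}\label{s:spheres}

For a closed interval $I\subset\RR$ of length at least~$1$, let $\Sigma_I$ be the
\emph{neck} $I\times S^1$ with a flat disk, called a \emph{cap}, attached to each boundary
circle. So $\Sigma_I$ is a sphere, a plane or the cylinder. The centres of the caps are the
\emph{poles}. Their complement is $\RR\times S^1$ with the metric $\mu^2(ds^2+dt^2)$, where
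$\mu=e^{-2\pi\operatorname{dist}(s,I)}$. A \emph{block} is a cap or a subset
$[s,s+1]\times S^1$ of the neck. We use the norms
\[
\|\xi\|_0=\sup_B\|\xi\|_{L^p(B)},\qquad \|\xi\|_1=\sup_B\|\xi\|_{W^{1,p}(B)},
\]
where $B$ runs through all blocks. For $u\in W^{1,p}_\loc(\Sigma_I,M)$ we write $u(s)$ for the
loop $u(s,\cdot)$ and put $\db u=\mu^{-1}(\pp_su+J(u)\pp_tu)$. Then
\begin{equation}\label{e:energy}
|du|^2\,d\mathrm{vol}=|\db u|^2\,d\mathrm{vol}+2\,u^*\omega .
\end{equation}
Our equation is
\begin{equation}\label{e:main}
\db u=W(u),\qquad
W(u)=\begin{cases}V(u(s))+Y(u(s))&\text{on the neck,}\\ P(u)\,c&\text{on each cap.}\end{cases}
\end{equation}
Here $c\in C^0(\DD,\EE)$, each cap being identified with~$\DD$, and $Y$ is a vector field of
order zero such that
\begin{equation}\label{e:Y}
\|Y(x)\|\le\tfrac12\|\nabla\cA(x)\|\qquad\text{for all contractible $x\in\cP_0$.}
\end{equation}
The terms $Y$ and $c$ only serve to achieve transversality in Section~\ref{s:nondeg}, and
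for~(i) they are zero. Note that $|W(u)|$ is bounded independently of $u$ and~$I$.

\begin{lemma}\label{le:comp}
Let $u_\nu\colon\Sigma_{I_\nu}\to M$ be $W^{1,p}_\loc$-maps, each uniformly continuous, such that
$|\db u_\nu|\le C$ and $\int_B|du_\nu|^2\le C$ for all blocks~$B$. Then $\|u_\nu\|_1$ is bounded.
On an open set where $u_\nu$ converges uniformly and $\db u_\nu$ converges in~$L^p$, the
sequence $u_\nu$ converges in $W^{1,p}_\loc$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many charts in which $J$ is close to~$i$. By~(F1) there is $\delta>0$ such
that a map $u$ with oscillation at most $\delta$ on a disk in~$\CC$ takes values in one of these
charts, and
\[
\|d\zeta\|_{L^p}\le 2C_p\,\|\pp_s\zeta+J(u)\pp_t\zeta\|_{L^p}
\]
for all $\zeta$ with compact support in the disk. Let $\psi$ be a cutoff function. Taking
$\zeta=\psi u$ bounds $u$ in $W^{1,p}_\loc$ in terms of~$\db u$. Taking
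$\zeta=\psi(u_\nu-u_{\nu'})$ then proves the last assertion, because the error term
$(J(u_{\nu'})-J(u_\nu))\,\pp_tu_{\nu'}$ tends to zero in~$L^p_\loc$.

Let $r_\nu\in(0,1]$ be maximal such that $u_\nu$ has oscillation at most $\delta$ on all open
balls of radius~$r_\nu$. It remains to bound $r_\nu$ from below. If $r_\nu\to0$ along a
subsequence, choose a ball of radius $2r_\nu$ on which the oscillation exceeds~$\delta$, and
magnify a holomorphic coordinate at its centre by~$1/r_\nu$. By the first paragraph the rescaled
maps are bounded in $W^{1,p}_\loc(\CC)$. Their $\db$ is $O(r_\nu)$, so a subsequence converges in
$W^{1,p}_\loc$ to a non-constant $J$-holomorphic plane of finite energy. By~(F2)
and~\eqref{e:energy} we obtain a sphere of positive area, a contradiction.
\end{proof}

Near any map $u$, equation~\eqref{e:main} is equivalent to $F_u(\xi)=0$, where
\[
F_u(\xi)=P(u)\,(\db-W)\bigl(\pr(u+\xi)\bigr)
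\]
and $\xi$ is a small section of $u^*TM$. The restriction of $F_u(\xi)$ to a block depends only
on the restriction of $\xi$ to that block. Hence $F_u$ is smooth from $\|\cdot\|_1$ to
$\|\cdot\|_0$, with derivatives near $0$ bounded in terms of $\|u\|_1$, independently of~$I$.
The operator $D_u=dF_u(0)$ depends continuously on~$u$, if sections along nearby maps are
identified by~$P$. On a sphere it is Fredholm by~(F1), since the derivative of $W$ factors
through the compact inclusion $W^{1,p}\subset C^0$.

A \emph{cycle} is a smooth map $f\colon Z\to M$ from a closed manifold. Given cycles
$f_j\colon Z_j\to M$ and distinct points $z_1,\dots,z_k\in\Sigma_I$, a \emph{constrained
solution} is a solution $u$ together with points $b_j\in Z_j$ such that $u(z_j)=f_j(b_j)$.
We include these finitely many extra unknowns and equations, written in local coordinates, in
$F_u$ and $D_u$ without displaying them. This lowers the index by the sum of the codimensions of
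the cycles. We put $\ind u=\ind D_u$, which is locally constant in~$u$, and call a solution
\emph{regular} if $D_u$ is onto.

The cycles are in \emph{general position} if $f_1\times\dots\times f_k$ is transverse to the
diagonal $M\subset M^k$. This can be achieved by a small perturbation. If the preimage of the
diagonal has dimension zero, we denote its cardinality mod~$2$ by $Z_1\cdots Z_k$, and otherwise
we put $Z_1\cdots Z_k=0$. In terms of the Poincar\'e dual classes~$a_j$,
this number is $\langle a_1\cup\dots\cup a_k,[M]\rangle$.

\begin{proposition}\label{p:count}
Let $\Sigma_I$ be a sphere and let $Z_1,\dots,Z_k$ be in general position. If all constrained
solutions of~\eqref{e:main} of index~$0$ are regular, then their number is finite and congruent
to $Z_1\cdots Z_k$ mod~$2$. In particular, a constrained solution exists whenever
$Z_1\cdots Z_k=1$.
\end{proposition}

\begin{proof}
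Let $E\subset C^0(\Sigma_I,\EE)$ be a finite-dimensional subspace. Consider the constrained
solutions of index~$0$ of
\begin{equation}\label{e:hom}
\db u=\tau W(u)+\tau(1-\tau)P(u)\,e,\qquad \tau\in[0,1],\quad e\in E,\quad |e|\le1 .
\end{equation}
The right hand side is bounded and $u$ has zero area, so \eqref{e:energy} bounds the energy.
By Lemma~\ref{le:comp} and the Arzel\`a--Ascoli theorem, the set of these solutions is compact.

For $\tau=0$ the energy vanishes. The constrained solutions are then the constant maps at the
intersection points of the cycles. By~(F1) and general position they are regular, and their
index is the dimension of the intersection. So the number of those of index~$0$ is
$Z_1\cdots Z_k$ mod~$2$.

The solutions at $\tau=0$ and $\tau=1$ are regular, and sections of the form $P(u)e$ with $e$
continuous are dense in~$L^p$. By compactness we can therefore choose $E$ such that the
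linearization of~\eqref{e:hom} at fixed~$\tau$ is onto at all solutions with $e=0$, and hence at
all solutions with $e$ small. By Sard's theorem there is a small $e$ for which the solutions form
a compact $1$-manifold. Its boundary consists of the solutions at $\tau=0$ and $\tau=1$, and has
an even number of points.

If there is no constrained solution, the regularity hypothesis holds trivially. This gives the
last claim.
\end{proof}

\section{Stretching the neck}\label{s:neck}

If $I$ is unbounded, we require from now on that a solution \emph{converges} at each end to some
$x\in\Crit\cA$. This means that $\|u-x\|_{W^{1,p}(B)}\to0$ as the block $B$ moves out that end.
A solution on the cylinder is \emph{stationary} if it does not depend on~$s$.

On the neck, equation~\eqref{e:main} says that $\pp_su+\nabla\cA(u)=Y(u)$. The function
$\cA(u(s))$ is absolutely continuous with derivative $\langle\nabla\cA(u),\pp_su\rangle$.
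Taking squared norms in the equation and using~\eqref{e:Y}, we get
\begin{equation}\label{e:mono}
-2\,\tfrac d{ds}\cA(u(s))\;\ge\;\|\pp_su(s)\|^2+\tfrac34\|\nabla\cA(u(s))\|^2 .
\end{equation}
So the action decreases strictly, except on intervals where $u$ rests at a critical point.

We also note that $W^{1,p}$-convergence $u_\nu\to u$ on a block of the neck implies
$\cA(u_\nu(s))\to\cA(u(s))$ there. Indeed, interpolating between $u_\nu$ and $u$ joins
$u_\nu(s)$ to another loop $u(s')$ of the block by a cylinder that is $W^{1,p}$-close to~$u$.

\begin{lemma}\label{le:limit}
{\rm(a)} There is a constant $C$, independent of~$I$, such that all solutions satisfy
$|\cA(u(s))|\le C$ for $s\in I$ and $\|u\|_1\le C$.

{\rm(b)} Let $u_\nu$ be solutions on $\Sigma_{I_\nu}$. Assume that the left end point of $I_\nu$
is fixed or tends to $-\infty$, and that the right one is fixed or tends to~$+\infty$. Then a
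subsequence converges in $W^{1,p}_\loc$ to a solution on the limit domain.
\end{lemma}

\begin{proof}
(a) By~\eqref{e:energy} the area of a cap is bounded from below. Since $\cH$ is bounded, the
action is bounded from above at a finite left end point of~$I$ and from below at a finite right
end point. At an infinite end it tends to one of finitely many critical values.
By~\eqref{e:mono} it is thus bounded on all of~$I$. This bounds the area of every block, and
by~\eqref{e:energy} its energy. Now apply Lemma~\ref{le:comp}.

(b) By (a), the Arzel\`a--Ascoli theorem and Lemma~\ref{le:comp}, a subsequence converges in
$W^{1,p}_\loc$ to a map $u$ that satisfies~\eqref{e:main} and the bounds in~(a).
By~\eqref{e:mono}, $\|\pp_su\|^2$ is integrable over the neck. Therefore, by the same compactness,
every sequence of translates of $u$ moving out an end has a subsequence converging to an
$s$-independent solution, that is, to a critical point. The translates depend continuously on~$s$
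and $\Crit\cA$ is finite, so $u$ converges at this end.
\end{proof}

This is all that is needed for~(i), and the reader may now turn to its proof in
Section~\ref{s:proof}.

\section{The non-degenerate case}\label{s:nondeg}

In this section we assume that $A_x$ is invertible for every $x\in\Crit\cA$.

\head{The perturbations.}
Put $\rho(x)=\prod_{y\in\Crit\cA}\|x-y\|_{L^2(S^1,\EE)}^2$. Then
\begin{equation}\label{e:rho}
\rho(x)\le C\|\nabla\cA(x)\|\qquad\text{for all contractible $x\in\cP_0$.}
\end{equation}
Indeed, suppose that $\rho(x_\nu)>\nu\|\nabla\cA(x_\nu)\|$. Then $\nabla\cA(x_\nu)\to0$. Since
$J\dot x_\nu=V(x_\nu)+\nabla\cA(x_\nu)$, a subsequence converges uniformly, and then in
$W^{1,2}$, to some $y\in\Crit\cA$. As $A_y$ is invertible,
$\|x_\nu-y\|\le C\|\nabla\cA(x_\nu)\|$, which is a contradiction.

Let $\mathcal X$ be the set of functions $\rho^kQ$, where $k\ge1$ and $Q$ is a monomial in the
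real Fourier coefficients of $x\colon S^1\to\EE$. This set is closed under products and separates
non-critical loops. Let $Y_1,Y_2,\dots$ be the vector fields $\chi(x)P(x)e$, where
$\chi\in\mathcal X$ and $e$ belongs to the real Fourier basis of $L^2(S^1,\EE)$.
By~\eqref{e:rho} we can rescale $Y_l$ so that it satisfies~\eqref{e:Y}, and so that its $C^l$-norm
on the ball of radius $l$ in $C^0(S^1,\EE)$ is at most~$1$. In~\eqref{e:main} we now take
\[
Y=\textstyle\sum_l\lambda_lY_l,\qquad
(\lambda,c)\in\Lambda:=\{\lambda\in\ell^1:\|\lambda\|_{\ell^1}<1\}\times C^0(\DD,\EE).
\]
Then $Y$ has order zero, satisfies~\eqref{e:Y}, and vanishes to second order on $\Crit\cA$.

The maps on a plane or on the cylinder that converge to given critical points form a separable
Banach manifold with charts $\xi\mapsto\pr(u+\xi)$. Here $F_u$ and $D_u$ act between the spaces
of sections whose $W^{1,p}$-norms, respectively $L^p$-norms, on blocks tend to zero at the ends.
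At the stationary solution $x$ we have $D_x=\pp_s+A_x$. The delay does not involve the
variable~$s$. Therefore, for every smooth function $\psi(s)$ that is constant on each cap,
\begin{equation}\label{e:comm}
D_u(\psi\xi)=\psi D_u\xi+\psi'\xi .
\end{equation}

\begin{lemma}\label{le:fred}
The operators $D_x$ are invertible, and all operators $D_u$ are Fredholm.
\end{lemma}

\begin{proof}
Let $\Pi_\pm$ be the positive and negative spectral projections of $A=A_x$. Expanding in
eigenvectors, we see that the only solution of $D_x\xi=\eta$ that is bounded in $L^2(S^1)$ is
\[
\xi(s)=\int_{-\infty}^se^{(\sigma-s)A}\,\Pi_+\eta(\sigma)\,d\sigma
-\int_s^\infty e^{(\sigma-s)A}\,\Pi_-\eta(\sigma)\,d\sigma .
\]
It satisfies $\|\xi(s)\|\le\int e^{-\kappa|s-\sigma|}\|\eta(\sigma)\|\,d\sigma$ for some
$\kappa>0$. So $\|\xi(s)\|$ is at most $C\|\eta\|_0$ and tends to zero at the ends.
By~\eqref{e:hess} we have $(\pp_s+i\pp_t)\xi=\eta-S\xi$. Now use (F1) with $q=2$, the inclusion
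$W^{1,2}_\loc\subset L^p_\loc$, and (F1) with $q=p$. This gives the same two properties for the
$W^{1,p}$-norms of $\xi$ on blocks. Hence $D_x$ is invertible.

Far out on an end, $u$ agrees with a map on the cylinder that is so close to a critical point
that its operator is invertible. On a compact set, $u$ agrees with a map on a sphere, because the
loops $u(s)$ are contractible. Let $G_l$ be parametrices of these two or three operators, and
choose subordinate cutoff functions with $\sum\psi_l(s)^2=1$. By~\eqref{e:comm},
$\sum\psi_lG_l\psi_l$ inverts $D_u$ on both sides up to compact operators.
\end{proof}

\begin{lemma}\label{le:trans}
Given finitely many cycles, there is $(\lambda,c)\in\Lambda$ such that all solutions on the
cylinder, and all solutions on a plane with the pole constrained to one of the cycles, are
regular. For such $(\lambda,c)$ these planes have index $\ge0$, and non-stationary cylinders have
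index $\ge1$.
\end{lemma}

\begin{proof}
We show that at a solution $u$ the linearization in all variables, including $(\lambda,c)$, is
onto. The first claim then follows from~(F3), applied to the projection of the manifold of all
solutions to~$\Lambda$. The range $\mathcal R$ of this linearization is closed, since it contains
the range of the Fredholm operator~$D_u$.

By~\eqref{e:mono}, the sets $I_x=\{s\in I:u(s)=x\}$, $x\in\Crit\cA$, are disjoint closed
intervals, possibly empty, and $s\mapsto u(s)$ is injective on their complement $O\subset I$.
By the Stone--Weierstrass theorem, the functions $\chi(u(s))$, $\chi\in\mathcal X$, span a dense
subspace of~$C_0(O)$. Varying~$\lambda$, we see that $\mathcal R$ contains all sections that
vanish outside $O\times S^1$. Varying~$c$, we see that it contains all sections supported on the
cap. So $\mathcal R$ contains all sections that vanish on every $I_x\times S^1$.

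Now let $\eta$ be arbitrary. By Lemma~\ref{le:fred} we can solve $D_x\xi=\eta$ on each
$I_x\times S^1$. Extend these solutions to one section $\xi$ along~$u$, with its value at the
pole chosen so as to solve the linearized constraint. Then $\eta-D_u\xi$ vanishes on every
$I_x\times S^1$, and so $\eta\in\mathcal R$.

Finally, near a regular solution $u$ the solutions form a manifold of dimension $\ind u$.
If $u$ is a non-stationary cylinder, its translates form a non-constant path in this manifold.
\end{proof}

\head{Gluing and breaking.}
A \emph{chain} is a sequence of solutions $u^0,\dots,u^k$, with all poles constrained to cycles,
such that for $1\le j\le k$ the right end of $u^{j-1}$ and the left end of $u^j$ converge to the
same critical point~$x_j$. Let $T=(T_1,\dots,T_k)$; by $T\to\infty$ we mean that all
$T_j\to\infty$. Shift $u^j$ to the right by $T_1+\dots+T_j$, and call the interval between the
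shifted origins of $u^{j-1}$ and $u^j$ the $j$th \emph{gap}. Replace $u^{j-1}$ by
$\pr(x_j+\psi(s)(u^{j-1}-x_j))$, where $\psi$ drops from $1$ to $0$ on the unit interval before the
middle third of this gap. Cut off the left end of $u^j$ symmetrically. The resulting maps
$\tilde u^0,\dots,\tilde u^k$ fit together along the middle thirds to a map~$w_T$.
Distances between maps are measured by $\|\cdot\|_1$ plus the distances of the points in the cycles.

\begin{lemma}\label{le:glue}
{\rm(a)} For large $T$ we have $\ind w_T=\ind u^0+\dots+\ind u^k$.

{\rm(b)} If all $u^j$ are regular of index~$0$, then there is $\delta>0$ such that for large $T$
exactly one solution lies within distance $\delta$ of~$w_T$. It is regular of index~$0$, and its
distance from $w_T$ tends to zero as $T\to\infty$.
\end{lemma}

\begin{proof}
We take $k=1$ and write $x=x_1$; for larger $k$ one repeats the rotation below at each gap.
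Let $\vartheta(s)$ increase from $0$ to $\pi/2$ on the middle third, with $\vartheta'=O(1/T)$.
For sections $\xi^0,\xi^1$ along $\tilde u^0,\tilde u^1$ put
\[
\Theta(\xi^0,\xi^1)=\bigl(\cos\vartheta\;\xi^0+\sin\vartheta\;\xi^1,\;
-\sin\vartheta\;\xi^0+\cos\vartheta\;\xi^1\bigr).
\]
Since $\tilde u^0=x$ for $s\ge T/3$ and $\tilde u^1=x$ for $s\le2T/3$, the first component is a
section along~$w_T$, and the second is a section along the stationary cylinder~$x$. For both
norms $\Theta$ is an isomorphism, and $\Theta^{\pm1}$ are bounded independently of~$T$.
By~\eqref{e:comm},
\[
\Theta^{-1}(D_{w_T}\oplus D_x)\,\Theta=D_{\tilde u^0}\oplus D_{\tilde u^1}+O(1/T).
\]
After undoing the shift we have $\|\tilde u^j-u^j\|_1\to0$, so the right hand side converges in
norm to $D_{u^0}\oplus D_{u^1}$. Since $D_x$ is invertible, (a) follows. In case~(b) it also
follows that $D_{w_T}$ has an inverse bounded independently of~$T$. Moreover
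$\|F_{w_T}(0)\|_0\to0$, and the second derivative of $F_{w_T}$ is bounded near $0$ independently
of~$T$. Hence for large $T$ the map $\xi\mapsto\xi-D_{w_T}^{-1}F_{w_T}(\xi)$ is a
$\frac12$-contraction of a ball of fixed radius, and its fixed point tends to zero.
This proves~(b).
\end{proof}

\begin{lemma}\label{le:break}
Let $u_\nu$ be solutions with the poles constrained to fixed cycles. Assume that they are defined
either on $\Sigma_{[0,R_\nu]}$ with $R_\nu\to\infty$, or on $\Sigma_{[0,\infty)}$ with a fixed
limit at the end. Then, after passing to a subsequence, there are a chain and $T_\nu\to\infty$
such that the distance from $u_\nu$ to $w_{T_\nu}$ tends to zero. The chain consists of one plane
for each cap of~$u_\nu$ and of zero or more non-stationary cylinders.
\end{lemma}

\begin{proof}
We pass to subsequences freely, and so assume that the points in the cycles converge. We make a
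list of sequences $s_\nu$ in the neck interval, called \emph{centres}, for which
$u_\nu(\cdot+s_\nu)$ converges as in Lemma~\ref{le:limit}. Start with the finite end points.
As long as there is a sequence whose distance from all listed centres tends to infinity and which
gives a non-stationary limit, add it to the list. By~\eqref{e:mono}, the action drops along each
such limit by at least the smallest positive difference of two critical values. The total drop is
bounded by Lemma~\ref{le:limit}\,(a), so the process stops. Order the centres, let
$u^0,\dots,u^k$ be the limits, and let $T_\nu$ consist of the distances between consecutive centres.

Let $\delta>0$ be small. There is $L$ such that, for large~$\nu$, on every block at distance at
least $L$ from all centres $u_\nu$ is $\delta$-close in $W^{1,p}$ to a critical point. Otherwise
Lemma~\ref{le:limit}\,(b) would provide one more centre. By continuity this critical point is the
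same for all such blocks in one gap, and so it is the limit of both adjacent~$u^j$. The same holds
for the unbounded end, if there is one. Hence the $u^j$ form a chain. For $L$ large, $u_\nu$ and
$w_{T_\nu}$ are $O(\delta)$-close on the blocks just considered. On the remaining blocks their
distance tends to zero by the convergence near the centres.
\end{proof}

\section{Proof of the two lower bounds}\label{s:proof}

By Lemma~\ref{le:unfold} it suffices to prove Theorem~\ref{t:gen}.

\begin{proof}[Proof of {\rm(i)}]
Take $Y=0$ and $c=0$, and let $k=\cuplength(M)\ge1$. Choose homogeneous classes $a_1,\dots,a_k$ of
positive degree with non-zero product. By Poincar\'e duality we can multiply $a_1$ by a further
class to achieve $\langle a_1\cup\dots\cup a_k,[M]\rangle=1$. By~(F4) the dual homology classes are
represented by cycles $f_j\colon Z_j\to M$. These have positive codimension. After a perturbation
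they are therefore in general position and miss the finite set $\{x(0):x\in\Crit\cA\}$.

For every integer $\nu\ge1$, Proposition~\ref{p:count} gives a solution $u_\nu$ on
$\Sigma_{[0,(k+1)\nu]}$ with $u_\nu(j\nu,0)\in f_j(Z_j)$ for $j=1,\dots,k$.
By Lemma~\ref{le:limit}, along a subsequence $u_\nu(\cdot+j\nu)$ converges to a cylinder $v_j$ from
a critical point $x_j^-$ to a critical point~$x_j^+$. Since $v_j(0,0)\in f_j(Z_j)$, the loop
$v_j(0)$ is not critical. Applying \eqref{e:mono} to the $v_j$ and to the $u_\nu$, we find
\[
\cA(x_1^-)>\cA(x_1^+)\ge\cA(x_2^-)>\cA(x_2^+)\ge\dots\ge\cA(x_k^-)>\cA(x_k^+).
\]
So $x_1^-,\dots,x_k^-,x_k^+$ are $k+1$ different critical points.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Let $r=\dim H_*(M;\ZZ_2)$. By Poincar\'e duality and~(F4) there are cycles $Z_1,\dots,Z_r$ and
$Z'_1,\dots,Z'_r$ such that each pair $Z_i,Z'_j$ is in general position and
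$Z_i\cdot Z'_j=\delta_{ij}$. Choose $(\lambda,c)$ for these cycles by Lemma~\ref{le:trans}.
For $x\in\Crit\cA$, let $\mathcal M(i,x)$ be the set of solutions of index~$0$ on
$\Sigma_{[0,\infty)}$ that have their pole constrained to $Z_i$ and converge to~$x$. Define
$\mathcal M'(x,j)$ in the same way, using $\Sigma_{(-\infty,0]}$ and~$Z'_j$.

Suppose that the solutions $u_\nu$ in Lemma~\ref{le:break} have index~$0$. For large $\nu$ they
are joined to $w_{T_\nu}$ by a path in a chart, so $\ind w_{T_\nu}=0$. By
Lemma~\ref{le:glue}\,(a) the indices in the limit chain add up to~$0$. By Lemma~\ref{le:trans},
\emph{the chain contains no cylinder, and its planes have index~$0$.} We use this twice.

First, it shows that $\mathcal M(i,x)$ is compact. Its points are regular of index~$0$ and hence
isolated, so it is finite. The mirror image of this argument shows that $\mathcal M'(x,j)$ is finite.

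Second, consider the solutions of index~$0$ on $\Sigma_{[0,R]}$ with the left pole constrained to
$Z_i$ and the right pole constrained to~$Z'_j$. For large $R$ each of them is as close as we like
to the map $w_R$ of a pair in the finite set
\[
\bigsqcup_{x\in\Crit\cA}\mathcal M(i,x)\times\mathcal M'(x,j).
\]
By Lemma~\ref{le:glue}\,(b), each pair accounts for exactly one such solution, and this solution
is regular. For large $R$ different pairs give different solutions, since a pair is the local limit
of its solutions as $R\to\infty$. Proposition~\ref{p:count} now yields
\[
\delta_{ij}\equiv\sum_{x\in\Crit\cA}\#\mathcal M(i,x)\cdot\#\mathcal M'(x,j)\pmod 2 .
\]
So the identity of $\ZZ_2^{\,r}$ factors through $\ZZ_2^{\Crit\cA}$, and $\#\Crit\cA\ge r$.
\end{proof}

\section{Improvements}\label{s:impr}

The proof gives somewhat more than Theorem~\ref{t:main}.

\head{1.} {\it The delay times can be arbitrary.}
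In Theorem~\ref{t:gen} the arcs $\theta_j([0,1])$ may overlap. So both bounds hold for
\[
\cH(x)=\int_0^1K_t\bigl(x(t-\tau_1),\dots,x(t-\tau_N)\bigr)\,dt,\qquad \tau_1,\dots,\tau_N\in\RR .
\]
For $K$ of product form, (ii) recovers the main theorem of~\cite{AFS20} without polyfolds, and (i)
complements it in the degenerate case.

\head{2.} {\it The orbits in {\rm(i)} are distinguished by their actions.}
More precisely, the proof of~(i) shows that $\cA$ has either infinitely many critical points or at
least $\cuplength(M)+1$ critical values.

\end{document}
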